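\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\slh}{slh}
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Separable minimal and constant mean curvature hypersurfaces
in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the hypersurfaces $f_1(x_1)+\cdots+f_n(x_n)=0$ of constant
mean curvature in $\bbR^n$ for all $n\geq4$. Apart from cylinders, they
are the hypersurfaces of revolution, the minimal quadratic cones, and a
single periodic minimal hypersurface of $\bbR^4$, given by the lemniscatic
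sine. In particular, the separable minimal surfaces of Scherk and Schwarz
have exactly one analogue in $\bbR^4$ and none in $\bbR^n$ for $n\geq5$.
This solves the multi-dimensional version of a problem treated for
surfaces by Weingarten, Fr\'echet and Nitsche.
\end{abstract}

\section{Introduction}

{\bf 1.1 Separable minimal surfaces.}
Many of the classical minimal surfaces of $\bbR^3$ have, in suitable
orthonormal coordinates, an equation of the form
\begin{equation}
f_1(x_1)+f_2(x_2)+f_3(x_3)=0.
\label{Three}
\end{equation}
This is the case for the catenoid, the helicoid, the surfaces of Scherk
and several triply periodic surfaces of Schwarz. The minimal surfaces
(\ref{Three}) were determined by Weingarten \cite{wei} and Fr\'echet
\cite{fre}; see Nitsche's account \cite{nit}, and \cite{st,kl} for the
Lorentzian case. They form continuous families, expressed in general by
elliptic functions. If the mean curvature is a nonzero constant, only
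surfaces of revolution occur, by a theorem of Hasanis and L\'opez
\cite{hl}.

\medskip
\noindent
{\bf 1.2 The multi-dimensional problem.}
The same question arises for the hypersurfaces of $\bbR^n$ given by
\begin{equation}
f_1(x_1)+\cdots+f_n(x_n)=0.
\label{Sep}
\end{equation}
It has been answered when one of the $f_i$ is an affine function. Such a
\textit{translation graph}, if its mean curvature is constant, is a
hyperplane, or a cylinder over a circle or over a Scherk surface
\cite{dvz,cst}. We know of no classification of the minimal hypersurfaces
(\ref{Sep}) without this restriction, for any $n\geq4$.

\medskip
\noindent
{\bf 1.3 An example in dimension four.}
The general answer cannot be so simple. Let $\sinl$ be the lemniscatic
sine, that is, the analytic function with
$(\sinl')^2=1-\sinl^4$, $\sinl(0)=0$ and $\sinl'(0)=1$.
The quadruply periodic hypersurface
\begin{equation}
\cL:\qquad
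\sinl(x_1)\,\sinl(x_2)=\sinl(x_3)\,\sinl(x_4)
\label{Lem}
\end{equation}
is minimal at its regular points. It appears, in terms of the Weierstrass
function $\wp=\sinl^{-2}$, in the work of Hoppe and Tkachev \cite{ht} on
equation (\ref{Sep}). One is led to ask whether $\cL$ belongs to a family,
as the periodic separable surfaces do, and whether there are such
hypersurfaces in higher dimensions.

\medskip
\noindent
{\bf 1.4 Results and plan.}
We determine all the hypersurfaces (\ref{Sep}) of constant mean curvature
for $n\geq4$ (Theorem \ref{Main}). Both questions have a negative answer.

As in the classical treatment \cite{nit}, and in \cite{ht}, we take the
functions $f_i$ as new variables. The problem becomes a functional equation
on a hyperplane (Section \ref{SecSep}). When $n\geq4$, one can move
two disjoint pairs of variables independently in this hyperplane. We use
this to solve the equation for nonzero mean curvature in Section
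\ref{SecCMC} and for zero mean curvature, which is the main case, in
Section \ref{SecMin}. For $n=4$ we find three different solutions in
elliptic functions. Section \ref{SecLem} shows that all three describe
the hypersurface $\cL$.

\section{Separable hypersurfaces}\label{SecSep}

Throughout, $M\subset\bbR^n$ is a connected $C^2$ hypersurface whose mean
curvature $h$, the sum of the principal curvatures, is constant. By
elliptic regularity, $M$ is real analytic. It is therefore enough to
identify an arbitrarily small open part of $M$.

\subsection{Reduced equations}

{\bf Definition.}
The hypersurface $M$ is \textit{separable} if a nonempty open part of it
is given in orthonormal coordinates by (\ref{Sep}), where the $f_i$ are of
class $C^2$ and $\sum f_i'^2\neq0$. The equation is \textit{reduced} if no
$f_i'$ vanishes and at most one of the $f_i$ is affine.

\medskip
\noindent
{\bf Remarks.}

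(a) Near a generic point of this open part, $M$ is a cylinder
$M_0\times\bbR^k$, $k\geq0$, where $M_0$ has a reduced equation. Indeed,
let $N$ be the unit normal. If $N_i\equiv0$, then $f_i$ is locally
constant and the variable $x_i$ can be dropped. The other components of
$N$ are nonzero at a generic point. Finally, a sum of several affine terms
becomes an affine function of one coordinate after a rotation.

(b) The terms of a reduced equation with $n\geq3$ are analytic. Indeed,
any $n-1$ of the $x_i$ are analytic local coordinates on $M$, and
$f_i'(x_i)/f_j'(x_j)=N_i/N_j$ is analytic on $M$.

\subsection{The classification theorem}

A \textit{hypersurface of revolution} is one that is tangent to all the
infinitesimal rotations fixing a given line pointwise. Such hypersurfaces
are separable. Those of constant mean curvature are well known: besides
hyperplanes and cylinders, they are the spheres, the catenoids and the
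generalized Delaunay hypersurfaces \cite{hy}.

For $p+q=n$ and $p,q\geq2$, consider also the classical minimal cone
\begin{equation}
\cC_{p,q}:\qquad
(q-1)\left(x_1^2+\cdots+x_p^2\right)=
(p-1)\left(x_{p+1}^2+\cdots+x_n^2\right).
\label{Cone}
\end{equation}

\begin{thm}
Let $n\geq4$, and let $M\subset\bbR^n$ be a hypersurface of constant mean
curvature $h$ with a reduced equation {\rm(\ref{Sep})}. Then, up to a
similarity of $\bbR^n$, one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $M$ is a hypersurface of revolution;
\item[{\rm(ii)}] $h=0$ and $M$ is contained in a cone $\cC_{p,q}$;
\item[{\rm(iii)}] $h=0$, $n=4$ and $M$ is contained in $\cL$.
\end{enumerate}
\label{Main}
\end{thm}

By Remark (a), the separable hypersurfaces of constant mean curvature are
thus the above ones, the classical ones of $\bbR^n$ with $n\leq3$, and the
cylinders over these.

\subsection{The functional equation}

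From now on, $n\geq4$ and the equation (\ref{Sep}) is reduced. Near a point
of $M$, the functions $u_i=f_i(x_i)$ are coordinates on $\bbR^n$. In these
coordinates $M$ is an open subset $\Pi$ of the hyperplane
$u_1+\cdots+u_n=0$, and we may take $\Pi$ convex. Define analytic
functions of one variable by
$$
X_i(u_i)=f_i'(x_i)^2>0,
\qquad
Y_i=X_i'.
$$
Then $f_i''=Y_i/2$. Put
\begin{equation}
S=\sum_iX_i,
\qquad
T=\sum_iY_i,
\qquad
E=\sum_{i\neq j}Y_iX_j=ST-\sum_iX_iY_i.
\label{Def}
\end{equation}
The divergence of the unit vector field $S^{-1/2}(f_1',\ldots,f_n')$ is
$S^{-3/2}\sum_{i\neq j}f_i''f_j'^2$. With the corresponding choice of sign
for $h$, the condition on the mean curvature reads
\begin{equation}
E=2h\,S^{3/2}
\qquad\hbox{on }\Pi.
\label{Fun}
\end{equation}

We write $\partial_i=\partial/\partial u_i$. Two facts will be used
repeatedly. The vector fields $\partial_i-\partial_j$ are tangent to $\Pi$,
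so that they can be applied to (\ref{Fun}); and any $n-1$ of the $u_i$ are
independent variables on $\Pi$.

\medskip
\noindent
{\bf Definition.}
An index $i$ is \textit{quadratic} if $Y_i$ is a constant $\alpha_i$, which
we call its \textit{slope}.

\medskip

If $\alpha_i\neq0$, then $f_i=\alpha_ix_i^2/4+\mathrm{const}$ after a
translation. Since the equation is reduced, at most one index has slope
zero. Consequently, \textit{if $n-1$ indices are quadratic with the same
slope, then $M$ is a hypersurface of revolution}.

\section{The case of nonzero mean curvature}\label{SecCMC}

Here the fractional exponent in (\ref{Fun}) is decisive.

\begin{pro}
If $h\neq0$, then $M$ is a hypersurface of revolution.
\label{CMC}
\end{pro}

\noindent
\textit{Proof.}
Fix a point of $\Pi$ and four distinct indices $i,j,k,l$. Replace
$u_i,u_j,u_k,u_l$ by $u_i+s$, $u_j-s$, $u_k+t$, $u_l-t$. Then
$S=A(s)+B(t)$, where
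$$
A'(0)=Y_i-Y_j,
\qquad
B'(0)=Y_k-Y_l,
$$
while $E$ is a finite sum of products $P_\nu(s)Q_\nu(t)$.

Suppose that $A'(0)B'(0)\neq0$, and take $A,B$ as local variables. By
(\ref{Fun}), the function $(A+B)^{3/2}$ and all its derivatives in $B$,
viewed as functions of $A$, lie in the span of the $P_\nu$. This is
impossible, since the functions $(A+B)^{3/2-m}$, $m=0,1,2,\ldots$, are
linearly independent. Hence
$$
(Y_i-Y_j)(Y_k-Y_l)=0
\qquad\hbox{on }\Pi,
$$
and, by analyticity, one of the factors vanishes identically.

Call two distinct indices equivalent if they are quadratic with the same
slope. We have shown that, of any two disjoint pairs, at least one consists
of equivalent indices. In particular, some equivalence class contains two
indices $i,k$. If it omitted two indices $j,l$, the pairs $\{i,j\}$ and
$\{k,l\}$ would give a contradiction. This class therefore has at least
$n-1$ elements.
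\cqfd

\section{The minimal case}\label{SecMin}

Assume now that $h=0$, so that $E=0$ on $\Pi$. We distinguish three cases,
according to whether all, some or none of the indices are quadratic.

\subsection{Quadrics}

\begin{pro}
If all the indices are quadratic, then $M$ is congruent to a part of a
cone $\cC_{p,q}$.
\label{Quad}
\end{pro}

\noindent
\textit{Proof.}
Here $T$ is constant and $E=\sum_j(T-\alpha_j)X_j$. The equations
$(\partial_j-\partial_k)E=0$ say that $\alpha_j(T-\alpha_j)$ does not
depend on $j$, so that the slopes take at most two values. If they had a
common value $\alpha$, then $\alpha\neq0$ and $E=(n-1)\alpha S\neq0$.

There are thus two values $\alpha\neq\beta$, with multiplicities $p,q$,
and $\alpha+\beta=T$. Since $T=p\alpha+q\beta$, we get
$$
(p-1)\alpha+(q-1)\beta=0.
$$
If $p=1$, then $q\geq3$ indices have slope $\beta=0$, which is excluded.
In the same way $q\neq1$. Hence $p,q\geq2$ and $\alpha\beta\neq0$. After a
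translation and a renumbering, $X_j=\alpha_j^2x_j^2/4$ and
$$
E=\frac{\alpha\beta}{4}
\Bigl(\alpha\sum_{j\leq p}x_j^2+\beta\sum_{j>p}x_j^2\Bigr).
$$
The equation $E=0$ is then (\ref{Cone}).
\cqfd

\subsection{Equations with a quadratic term}

\begin{pro}
If some, but not all, of the indices are quadratic, then $M$ is a
hypersurface of revolution.
\label{Mixed}
\end{pro}

\noindent
\textit{Proof.}
Let the index $n$ be quadratic and the index $1$ non-quadratic. The
function $T$ is not constant on $\Pi$, because
$(\partial_1-\partial_n)T=Y_1'$. For two quadratic indices $k,l$,
$$
0=(\partial_k-\partial_l)E=(\alpha_k-\alpha_l)(T-\alpha_k-\alpha_l).
$$
Hence all the quadratic indices have the same slope $\alpha$. It remains
to show that there is only one non-quadratic index.

Let $i\neq j$ be non-quadratic. For any two distinct indices one has
\begin{equation}
\partial_i\partial_jE=Y_i'Y_j+Y_iY_j',
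\label{Second}
\end{equation}
and $E$ is affine in $u_n$. Therefore
$$
0=(\partial_i-\partial_n)(\partial_j-\partial_n)E=
Y_i'(Y_j-\alpha)+Y_j'(Y_i-\alpha).
$$
The variables separate: $Y_i'/(Y_i-\alpha)$ and $Y_j'/(Y_j-\alpha)$ are
opposite nonzero constants. Three nonzero numbers cannot be pairwise
opposite, so there are exactly two non-quadratic indices, say $1$ and $2$.
There are $n-2\geq2$ quadratic ones, whence $\alpha\neq0$. Integration gives
$$
X_1=\alpha u_1+a_1+b_1e^{\gamma u_1},
\qquad
X_2=\alpha u_2+a_2+b_2e^{-\gamma u_2},
$$
with $\gamma b_1b_2\neq0$, and $X_k=\alpha u_k+a_k$ for $k\geq3$.

On $\Pi$, both $S$ and $T$ are linear combinations of $1$, $e^{\gamma u_1}$
and $e^{-\gamma u_2}$, and $\sum_{k\geq3}X_kY_k$ is an affine function of
$u_1+u_2$. By (\ref{Def}), $E$ is an exponential polynomial in $u_1,u_2$,
in which the term $u_1e^{\gamma u_1}$ comes only from $-X_1Y_1$. Its
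coefficient is $-\alpha\gamma b_1\neq0$, a contradiction.
\cqfd

\subsection{Equations without quadratic terms}

This is the case which, for $n=3$, contains the triply periodic surfaces.

\begin{thm}
Suppose that no index is quadratic. Then $E=0$ on $\Pi$ if and only if
$n=4$ and
\begin{equation}
X_i=b_ie^{\gamma u_i}+c_ie^{-\gamma u_i},
\label{Exp}
\end{equation}
where $\gamma\neq0$ is real or purely imaginary and
\begin{equation}
b_ib_j=c_kc_l
\qquad\hbox{whenever }\{i,j,k,l\}=\{1,2,3,4\}.
\label{Rel}
\end{equation}
\label{Trans}
\end{thm}

\noindent
\textit{Proof.}
Assume that $E=0$ on $\Pi$. We first deduce from this nonlinear equation a
linear one.

\begin{lem}
There is a real constant $\kappa$ such that $Y_i'''=\kappa Y_i'$ for all
$i$.
\label{ODE}
\end{lem}

\noindent
\textit{Proof of the lemma.}
For four distinct indices, formula (\ref{Second}) gives
$$
0=(\partial_i-\partial_j)(\partial_k-\partial_l)E=
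(Y_i'-Y_j')(Y_k-Y_l)+(Y_i-Y_j)(Y_k'-Y_l').
$$
Put $W=Y_i(u_i)-Y_j(u_j)$, and work near a point of $\Pi$ where $W$ and
$Y_k-Y_l$ are nonzero. Then
$$
(\partial_i+\partial_j)\log|W|=-\frac{Y_k'-Y_l'}{Y_k-Y_l}
\qquad\hbox{on }\Pi.
$$
The tangent field $\partial_i-\partial_j$ annihilates the right-hand side.
Hence $\log|W|$ satisfies the wave equation in the independent variables
$u_i,u_j$, and
$$
W=A(u_i+u_j)\,B(u_i-u_j).
$$
On the other hand, $0=\partial_i\partial_jW=A''B-AB''$. So there is a
constant $\kappa$ with $A''=\frac{\kappa}{4}A$ and
$B''=\frac{\kappa}{4}B$. It follows that
$\partial_i^3W=\kappa\,\partial_iW$ and
$\partial_j^3W=\kappa\,\partial_jW$, that is,
$$
Y_i'''=\kappa Y_i',
\qquad
Y_j'''=\kappa Y_j'.
$$
These identities extend by analyticity. Since no $Y_i'$ vanishes
identically, $\kappa$ is the same for all pairs $i,j$.
\cqfd

\medskip

Let us show that $\kappa\neq0$. Otherwise each $X_i$ is a polynomial of
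degree $2$ or $3$; let $a_i$ be its leading coefficient. Every homogeneous
component of the polynomial $E$ then vanishes on the hyperplane
$\sum u_i=0$.

If $X_1$ and $X_2$ are both cubic, the component of degree $5$ is
$$
3\sum a_ia_ju_i^2u_j^2(u_i+u_j),
$$
where the sum is over the pairs $i<j$ with $X_i$ and $X_j$ cubic. On the
plane $u_1+u_2+u_3=0$, $u_4=\cdots=u_n=0$, it equals
$-3u_1u_2u_3\,(a_1a_2u_1u_2+u_3\ell)$ for some linear form $\ell$. This is
not identically zero.

If $X_1$ is the only cubic, the component of degree $4$ is
$$
\sum_{j>1}a_1a_j\left(3u_1^2u_j^2+2u_1^3u_j\right).
$$
Its value at $(1,-1,0,\ldots,0)$ is $a_1a_2\neq0$.

If there is no cubic, the component of degree $3$ is
$2\sum_{i<j}a_ia_ju_iu_j(u_i+u_j)$. When only $u_i,u_j,u_k$ are nonzero and
their sum is zero, it equals $-2u_iu_ju_k(a_ia_j+a_ia_k+a_ja_k)$. Thus
$a_i^{-1}+a_j^{-1}+a_k^{-1}=0$ for every triple. Since $n\geq4$, the
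numbers $a_i^{-1}$ are all equal, hence zero, which is absurd.

We can therefore write $\kappa=\gamma^2$, with $\gamma\neq0$ real or purely
imaginary, and
$$
X_i=\alpha_iu_i+a_i+b_ie^{\gamma u_i}+c_ie^{-\gamma u_i},
\qquad
(b_i,c_i)\neq(0,0).
$$
The function $E=\sum_{i<j}(\partial_i+\partial_j)(X_iX_j)$ is a sum of
exponentials $e^{\gamma\ell}$ with polynomial coefficients, where $\ell$ is
one of the linear forms $0$, $\pm u_i$, $\pm u_i\pm u_j$ $(i\neq j)$.
Exponentials of distinct linear forms on $\Pi$ are linearly independent
over the polynomials. Two different forms of our list agree on $\Pi$ only
if their difference is a nonzero multiple of $u_1+\cdots+u_n$. This happens
only for $n=4$, and only for the forms $u_i+u_j$ and $-u_k-u_l$ with
$i,j,k,l$ distinct.

In particular, the coefficients of $e^{\gamma u_i}$ and $e^{-\gamma u_i}$
vanish on $\Pi$:
$$
b_i\sum_{j\neq i}\bigl(\alpha_j+\gamma(\alpha_ju_j+a_j)\bigr)=0,
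\qquad
c_i\sum_{j\neq i}\bigl(\alpha_j-\gamma(\alpha_ju_j+a_j)\bigr)=0.
$$
The variables $u_j$, $j\neq i$, are independent. Hence $\alpha_j=0$ for
$j\neq i$, and $\sum_{j\neq i}a_j=0$. As $i$ is arbitrary, all the
$\alpha_j$ and $a_j$ vanish, which proves (\ref{Exp}).

For any functions of the form (\ref{Exp}), one has
$$
E=2\gamma\sum_{i<j}
\left(b_ib_j\,e^{\gamma(u_i+u_j)}-c_ic_j\,e^{-\gamma(u_i+u_j)}\right).
$$
If $n\geq5$, the vanishing of $E$ on $\Pi$ forces $b_ib_j=c_ic_j=0$ for all
$i\neq j$. Then at most two of the pairs $(b_i,c_i)$ are nonzero, a
contradiction. If $n=4$, the vanishing of $E$ on $\Pi$ is equivalent to
(\ref{Rel}). This proves both implications.
\cqfd

\medskip
\noindent
{\bf Remark.}
The signs of the $X_i$ play no role in this proof. Theorem \ref{Trans}
therefore also applies to analytic nondegenerate separable hypersurfaces of
zero mean curvature in a metric $\sum\varepsilon_i\,dx_i^2$ with
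$\varepsilon_i=\pm1$. One has only to put $X_i=\varepsilon_if_i'^2$.

\section{Relation to the lemniscatic functions}\label{SecLem}

It remains to identify the hypersurfaces of $\bbR^4$ given by
(\ref{Exp},\ref{Rel}). We may multiply all the $f_i$ by the same nonzero
constant, which rescales $\gamma$. We may add to them constants of sum
zero, which translates the $u_i$. Finally, a homothety of $\bbR^4$
multiplies all the $X_i$ by the same positive number.

\subsection{Normal forms}

\begin{lem}
The solutions of {\rm(\ref{Rel})} with $(b_i,c_i)\neq(0,0)$ for all $i$ are
of two types:
\begin{enumerate}
\item[{\rm(a)}] after a renumbering, $c_1=c_2=b_3=b_4=0$ and
$b_1b_2=c_3c_4\neq0$;
\item[{\rm(b)}] the products $b_ic_i$ have a common value $\mu\neq0$, and
$b_1b_2b_3b_4=\mu^2$.
\end{enumerate}
\label{Types}
\end{lem}

\noindent
\textit{Proof.}
Both types satisfy (\ref{Rel}). Conversely, suppose that some coefficient
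vanishes. The statement is symmetric in $b$ and $c$, so assume $c_1=0$.
Then $b_2b_3=b_2b_4=b_3b_4=0$, and we may assume $b_3=b_4=0$. It follows
that $b_1b_2=c_3c_4\neq0$ and $c_2c_4=b_1b_3=0$, which is case (a).

If no coefficient vanishes, divide $b_ib_j=c_kc_l$ by $b_ib_k=c_jc_l$ to
get $b_jc_j=b_kc_k$. Moreover, $b_1b_2b_3b_4=c_3c_4b_3b_4=\mu^2$.
\cqfd

\medskip

If $\gamma$ is imaginary, then $c_i=\overline{b_i}$, since $X_i$ is real.
So $\gamma$ is real in case (a), and we may take $\gamma=2$. The positive
functions
$$
z_1=e^{-u_1},\quad z_2=e^{-u_2},\quad z_3=e^{u_3},\quad z_4=e^{u_4}
$$
then satisfy $(dz_i/dx_i)^2=b_1,b_2,c_3,c_4$, respectively. After
translations and reflections, the equation $z_1z_2=z_3z_4$ of $M$ becomes
$x_1x_2=x_3x_4$. This cone is congruent to $\cC_{2,2}$.

\subsection{Three equations of one hypersurface}

Besides $s_1=\sinl$, we need the hyperbolic lemniscatic sine
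$s_{-1}=\slh$. For $\varepsilon=\pm1$, the odd meromorphic function
$s=s_\varepsilon$ satisfies $s'^2=1-\varepsilon s^4$ and Euler's addition
formula
$$
s(x+y)=\frac{s(x)s'(y)+s(y)s'(x)}{1+\varepsilon s(x)^2s(y)^2}.
$$
Multiplying the formulas for $x+y$ and $x-y$, one obtains
\begin{equation}
s(x+y)\,s(x-y)=\frac{s(x)^2-s(y)^2}{1+\varepsilon s(x)^2s(y)^2}.
\label{Euler}
\end{equation}

\begin{pro}
In case {\rm(b)} of Lemma \ref{Types}, the hypersurface $M$ is similar to a
part of $\cL$.
\label{Ident}
\end{pro}

\noindent
\textit{Proof.}
There are three real forms to consider.

\medskip
(1) \textit{$\gamma$ is real and $\mu<0$.}
Take $\gamma=2$ and $\mu=-1$, and write $b_i=-\varepsilon_ie^{2t_i}$ with
$\varepsilon_i=\pm1$. The relation $b_1b_2b_3b_4=1$ gives $\sum t_i=0$ and
$\prod\varepsilon_i=1$. After translating the $u_i$, we have
$$
X_i=\varepsilon_i\left(e^{-2u_i}-e^{2u_i}\right).
$$
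Since $X_i>0$, we have $\varepsilon_iu_i<0$. As $\sum u_i=0$, the signs are
not all equal, so we may assume that they are $(+,+,-,-)$. The functions
$z_i=e^{\varepsilon_iu_i}$ satisfy $(dz_i/dx_i)^2=1-z_i^4$. After
translations and reflections, $z_i=\sinl(x_i)$, and the equation
$z_1z_2=z_3z_4$ of $M$ is (\ref{Lem}).

\medskip
(2) \textit{$\gamma$ is real and $\mu>0$.}
Now $b_i,c_i>0$, and the same normalization gives
$X_i=e^{2u_i}+e^{-2u_i}$. Both functions $z=e^{\pm u_i}$ satisfy
$(dz/dx_i)^2=1+z^4$, so that $M$ is given by
$$
\slh(x_1)\,\slh(x_2)=\slh(x_3)\,\slh(x_4).
$$
Apply the similarity
\begin{equation}
(x_1,x_2,x_3,x_4)=(y_1+y_2,\;y_1-y_2,\;y_3+y_4,\;y_3-y_4)
\label{Rot}
\end{equation}
and put $a_i=\slh^2(y_i)$. By (\ref{Euler}), at a generic point of $M$,
$$
\frac{a_1-a_2}{1-a_1a_2}=\frac{a_3-a_4}{1-a_3a_4}.
$$
The map $r\mapsto(1-r)/(1+r)$ transforms this equation into
$\zeta_1/\zeta_2=\zeta_3/\zeta_4$, where $\zeta_i=(1-a_i)/(1+a_i)$. From
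$(da_i/dy_i)^2=4a_i(1+a_i^2)$ we get
$$
\left(\frac{d\zeta_i}{dy_i}\right)^2=
\frac{16\,a_i(1+a_i^2)}{(1+a_i)^4}=2\left(1-\zeta_i^4\right).
$$
Thus $\zeta_i=\sinl(\pm\sqrt2\,y_i+\mathrm{const})$, and the hypersurface
$\zeta_1\zeta_4=\zeta_2\zeta_3$ is similar to $\cL$.

\medskip
(3) \textit{$\gamma$ is imaginary.}
Take $\gamma=4\sqrt{-1}$. The numbers $b_i$ have the same modulus and their
product is positive. After a homothety, $X_i=\cos4(u_i+t_i)$ with
$\sum t_i\in\frac{\pi}{2}\bbZ$. Put $v_i=u_i+t_i+\pi/8$, so that
$X_i=\sin4v_i$ and $\sum v_i\in\frac{\pi}{2}\bbZ$ on $M$. Since $X_i>0$, we
may change $t_i$ by a multiple of $\pi/2$ so that $0<v_i<\pi/4$. Then
$\sum v_i=\pi/2$. The functions
$$
\theta_1=v_1,\quad
\theta_2=\frac{\pi}{4}-v_2,\quad
\theta_3=\frac{\pi}{4}-v_3,\quad
\theta_4=v_4
$$
take values in $(0,\pi/4)$, and $\theta_1-\theta_2=\theta_3-\theta_4$ on
$M$.

Denote the orthonormal coordinates by $y_i$ in this case. We have
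$(d\theta_i/dy_i)^2=\sin4\theta_i$. The function $\theta=\arctan(\sinl^2y)$
satisfies the same equation, because
$$
\left(\frac{d\theta}{dy}\right)^2=
\frac{4\sinl^2y\,(1-\sinl^4y)}{(1+\sinl^4y)^2}=\sin4\theta,
$$
and it takes every value in $(0,\pi/4)$. After translations and
reflections, therefore, $\tan\theta_i=\sinl^2(y_i)$. By (\ref{Euler}), the
equation $\tan(\theta_1-\theta_2)=\tan(\theta_3-\theta_4)$ reads
$$
\sinl(y_1+y_2)\,\sinl(y_1-y_2)=\sinl(y_3+y_4)\,\sinl(y_3-y_4).
$$
The similarity (\ref{Rot}) turns it into (\ref{Lem}).
\cqfd

\subsection{End of the proof of Theorem \ref{Main}}

If $h\neq0$, Proposition \ref{CMC} gives case (i). If $h=0$ and some index
is quadratic, Propositions \ref{Quad} and \ref{Mixed} give case (ii) or
case (i). If $h=0$ and no index is quadratic, then $n=4$ by Theorem
\ref{Trans}. The solutions of type (a) in Lemma \ref{Types} give the cone
$\cC_{2,2}$, and those of type (b) give $\cL$, by Proposition \ref{Ident}.
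Each conclusion extends from an open part of $M$ to the whole of $M$ by
analyticity.
\cqfd

\medskip
\noindent
{\bf Remarks.}

(a) Case (1) of Proposition \ref{Ident}, together with the ``if'' part of
Theorem \ref{Trans}, also verifies that $\cL$ is minimal. All the
hypersurfaces listed in Theorem \ref{Main} thus occur.

(b) For $n\geq5$, every hypersurface in Theorem \ref{Main} is locally
invariant under a group of rotations whose generic orbits have codimension
one in it. In these dimensions, Cartesian separation of variables produces
no non-cylindrical example beyond those obtained by symmetry reduction.

\end{document}
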